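\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathscr B}
\newcommand{\sBc}{\mathscr B^{\complement}}
\newcommand{\rP}{\mathsf P}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
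\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\gV}{\mathfrak V}
\newcommand{\gq}{\mathfrak q}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfU}{\mathsf U}

\begin{document}

\title[Perturbed conical domains: the full range of convergence]{Generalized power series for the Dirichlet problem on perturbed conical domains: the full range of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a bounded domain of $\R^n$ that agrees with a cone in the ball of radius $r_0$, and replace its tip by the $\eps$-dilate of a pattern that agrees with the same cone outside the ball of radius $R_0$. Costabel, Dalla Riva, Dauge and Musolino showed that the solution of the Poisson equation with zero Dirichlet data is the sum of a series of real powers of $\eps$, provided that $\eps$ is small enough, the cone satisfies a capacity condition, and the right-hand side vanishes near the tip. We remove the three restrictions. The series converges normally for every $\eps<r_0/R_0$, this radius is optimal, and the coefficients obey bounds whose constants do not depend on the geometry. Every open cone is allowed; the whole plane is treated separately and produces a logarithmic scale. For right-hand sides whose Taylor series converges in the ball of radius $r_0$, we obtain convergence in the same range after grouping powers in pairs, and we find the threshold beyond which the ungrouped series diverges. The proof rests on two facts: the scattering operators of the domain and of the pattern are contractions, and the number of exponents grows subexponentially.
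\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Aim}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set that agrees with a cone $\Gamma$ for $|x|<r_0$, and let $\rP$ be an open set that agrees with $\Gamma$ for $|X|>R_0$. Replacing the tip of $\Omega$ by that of $\eps\rP$ produces a domain $\Omega_\eps$. Rounded corners and small holes are the standard examples. The construction makes sense for
\[
 0<\eps<\eps_0:=r_0/R_0 ,
\]
and we are interested in the dependence on $\eps$ of the solution $u_\eps\in H^1_0(\Omega_\eps)$ of $\Delta u_\eps=f$.

Costabel, Dalla Riva, Dauge and Musolino \cite[Theorems 5.2 and 6.1]{CDDM} proved that the two-scale expansion of $u_\eps$ in real powers of $\eps$ converges normally, under three restrictions:
\begin{itemize}
\item[(R1)] $\eps<\eps_\star$, where $\eps_\star\le\eps_0/4$ is defined through operator norms that depend on $\Omega$, $\rP$ and two cutoff functions;
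\item[(R2)] the complement of $\hat\Gamma:=\Gamma\cap\bS^{n-1}$ in the sphere has positive capacity;
\item[(R3)] $f$ vanishes near the vertex.
\end{itemize}
Our aim is to remove all three. In particular, we show that the expansion computed in the limit $\eps\to0$ represents the solution on the entire interval $(0,\eps_0)$.

\subsection{State of the art}
Asymptotic expansions for such problems are classical. They can be obtained by matching \cite{Il} or by compound expansions \cite[Chapter 4]{MNP}, starting from the corner theory of Kondrat'ev \cite{Ko}. Estimates that are uniform under the rounding of conical points are given in \cite{DLN}.

Convergence is the subject of the Functional Analytic Approach of Lanza de Cristoforis \cite{La,DLM}, which gives convergent series for sufficiently small interior holes; see also \cite{FA}. Perforations of a plane sector with an analytic right-hand side are treated in \cite{CDDM17}. There, small denominators are overcome by grouping nearby powers, a device used for corner expansions in \cite{Da}, and grouping is shown to be necessary for a dense set of angles. General cones in any dimension are the subject of \cite{CDDM}, where the case of analytic right-hand sides is announced for future work. We are not aware of a published treatment of that case. The convergence results of these papers concern small values of $\eps$.

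We borrow from \cite{CDDM} the geometric setting, the two-scale ansatz, the expansion in eigenfunctions on $\hat\Gamma$, and the reading of the interaction between the scales as scattering. Three further ideas come from other fields. The use of impedance traces to obtain contractive scattering operators is standard in domain decomposition, following Despr\'es; see \cite{CGJ}. In the sewing of Riemann surfaces, where the exponents are integers and Cauchy's theorem applies, convergence in the whole disc of admissible sewing parameters is known \cite{Ya,MT}; this is the closest analogue of our first result that we know. Finally, the role of the density of exponents in absolute convergence belongs to the theory of general Dirichlet series \cite{HR}.

\subsection{Storyline of the paper}
After a dilation we have $r_0=R_0=\eps_0=1$. We use the ansatz of \cite{CDDM} with characteristic functions in place of smooth cutoffs:
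\begin{equation}\label{eq:ansatz}
 u_\eps(x)=\one_{|x|>\eps}\,\sfu[\eps](x)+\one_{|x|<1}\,\sfU[\eps]\Big(\frac x\eps\Big).
\end{equation}
Both unknowns may jump across the unit sphere. Let $\mu_j$ be the Dirichlet eigenvalues of $\hat\Gamma$, and let $\nu_j=((\frac n2-1)^2+\mu_j)^{1/2}$. Suppose first that $\nu_1>0$, which excludes only holes in the interior of a plane domain. The problem then reduces to the study of
\[
 W[\eps]=Z[\eps]\,\big(\Id-\cS Z[\eps]\big)^{-1}.
\]
Here $Z[\eps]$ carries the $j$-th mode across the shell $\eps<|x|<1$ and multiplies it by $\eps^{\nu_j}$, while $\cS$ describes reflection by $\Omega$ and by $\rP$. With the proper weights, $\cS$ is a contraction for every geometry (Lemma \ref{L:S}).

Thus $W[\eps]$ exists for all $\eps<1$. This does not yet give convergence of its expansion $\sum_m\eps^mW_m$, because $W_m$ may be a sum of exponentially many products. An energy balance shows that nevertheless $\|W_m\|\le1$ (Theorem \ref{T:W}). Moreover, the number of \emph{distinct} exponents below $N$ is at most $\exp(C_nN^{1-1/n})$. These facts have the following consequences.

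\begin{enumerate}
\item If $f$ vanishes in the unit ball, the series for $\sfu[\eps]$ and $\sfU[\eps]$ converge normally for all $\eps<1$. Each coefficient is bounded by the energy of the limit solutions, and the constant in the remainder estimate depends only on $n$ (Theorem \ref{T:main}). The series of \cite{CDDM} itself converges up to $\eps_0/4$, where its smooth cutoffs meet (Corollary \ref{C:CDDM}).
\item The radius is optimal for every pattern $\rP$ and every $\Omega$ that meets the unit sphere (Theorem \ref{T:opt}).
\item If $f$ has a convergent Taylor expansion in the unit ball, convergence for all $\eps<1$ persists after pairing each singular exponent with the nearest integer (Theorem \ref{T:an}). Without pairing, convergence in $(0,1)$ stops exactly at a number $e^{-\beta}\in[0,1]$ that depends only on $\Gamma$ and $f$ (Theorem \ref{T:beta}).
\end{enumerate}
In the remaining case $\nu_1=0$, the range is again $\eps<1$, and the coefficients are rational functions of $\log\eps$ (Theorem \ref{T:log}).

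\subsection{Extensions}
We treat only the Laplacian with homogeneous Dirichlet conditions. The boundary condition matters for the radius: Example \ref{Ex:half} exhibits, for each $n\ge3$, a mixed problem that is well posed for all $\eps<\eps_0$ but whose expansion has a smaller radius of convergence. For particular data, the series may converge beyond $\eps_0$; we do not study that question.

\subsection{Plan of the paper}
Section \ref{s:prel} fixes the setting. Section \ref{s:scat} reduces the problem to $W[\eps]$, and Section \ref{s:inv} expands this operator. Right-hand sides that vanish near the vertex are treated in Section \ref{s:exp}, analytic ones in Section \ref{s:an}, and holes in the plane in Section \ref{s:log}.

\section{Preliminaries}\label{s:prel}

\subsection{Geometric setting}
We write $\sB(r)=\{|x|<r\}$ and $\sBc(r)=\{|x|>r\}$, and omit $r$ when $r=1$. The set $\N$ contains $0$.

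\begin{assumption}
The set $\Gamma$ is a nonempty open cone with vertex $0$, possibly $\R^n$. The set $\Omega$ is open and bounded, and $\Omega\cap\sB(r_0)=\Gamma\cap\sB(r_0)$. The set $\rP$ is open, and $\rP\cap\sBc(R_0)=\Gamma\cap\sBc(R_0)$.
\end{assumption}

No regularity or connectedness is required. For $0<\eps<\eps_0$ we set
\[
 \Omega_\eps=\big(\Omega\cap\sBc(\eps R_0)\big)\cup\big(\eps\rP\cap\sB(r_0)\big).
\]
Replacing $(\Omega,\rP,\eps)$ by $(\Omega/r_0,\rP/R_0,\eps/\eps_0)$ replaces $\Omega_\eps$ by $\Omega_\eps/r_0$. \emph{We therefore assume from now on that $r_0=R_0=\eps_0=1$.}

Let $0\le\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the Dirichlet Laplace--Beltrami operator on $\hat\Gamma$, and let $(\psi_j)$ be a corresponding orthonormal basis of $L^2(\hat\Gamma)$. Put
\[
 a=\tfrac n2-1,\qquad \nu_j=\sqrt{a^2+\mu_j},\qquad \lambda_j^\pm=-a\pm\nu_j,\qquad
 h_j^\pm(r\vartheta)=r^{\lambda_j^\pm}\psi_j(\vartheta).
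\]
Let $J=\{j:\nu_j>0\}$ and $\ell^2=\ell^2(J)$. We have $\nu_1=0$ only if $n=2$ and $\hat\Gamma=\bS^1$. \emph{Except in Sections \ref{s:inv} and \ref{s:log}, we assume $\nu_1>0$.} This is no restriction when $n\ge3$.

\subsection{Functional setting}
Functions are real valued and extended by zero to $\R^n$. For an open set $\cV$, let $\cD(\cV)$ be the completion of $C_0^\infty(\cV)$ for the scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$. It equals $H^1_0(\cV)$ if $\cV$ is bounded. Let $\cH$ be the Hilbert space of those $u\in H^1_{\rm loc}(\R^n\setminus\bS^{n-1})$ for which
\[
 \|u\|_\cH^2=\int_{\R^n\setminus\bS^{n-1}}\Big(|\nabla u|^2+\frac{u^2}{(1+|x|)^2}\Big)\rd x<\infty .
\]
The gradient of a function that jumps across a sphere is always taken off that sphere.

As usual in corner theory, we pass to a cylinder by setting
\[
 \tilde u(t,\vartheta)=e^{at}u(e^t\vartheta),\qquad
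 \tilde u_j(t)=\int_{\hat\Gamma}\tilde u(t,\vartheta)\psi_j(\vartheta)\rd\vartheta .
\]
For a shell $A=\{t_1<\log|x|<t_2\}$ with $-\infty\le t_1<t_2\le\infty$, define
\[
 \gq_A(u,v)=\int_{t_1}^{t_2}\!\!\int_{\bS^{n-1}}\big(\partial_t\tilde u\,\partial_t\tilde v+\nabla_\vartheta\tilde u\cdot\nabla_\vartheta\tilde v+a^2\tilde u\tilde v\big)\rd\vartheta\rd t .
\]
We write $\gq_A(u)=\gq_A(u,u)$ and $\gq=\gq_{\sB}+\gq_{\sBc}$. We have
\[
 |\nabla u|^2\rd x=\big((\partial_t\tilde u-a\tilde u)^2+|\nabla_\vartheta\tilde u|^2\big)\rd\vartheta\rd t,
\]
and the cross term $-a\,\partial_t(\tilde u^2)$ integrates to zero if $u\in C_0^\infty(\R^n)$. Hence
\begin{equation}\label{eq:q}
 \|\nabla u\|_{L^2}^2\le2\gq(u)\quad(u\in\cH),\qquad
 \gq(u,v)=\langle u,v\rangle\quad(u,v\in C_0^\infty(\R^n)).
\end{equation}
If $\cV$ agrees with $\Gamma$ in $A$ and $u,v\in C_0^\infty(\cV)$, Parseval's identity gives
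\begin{equation}\label{eq:Pars}
 \gq_A(u,v)=\sum_{j\ge1}\int_{t_1}^{t_2}\big(\tilde u_j'\tilde v_j'+\nu_j^2\tilde u_j\tilde v_j\big)\rd t .
\end{equation}
In particular, $\|U/|X|\|_{L^2(\sBc)}\le\nu_1^{-1}\|\nabla U\|_{L^2}$ for $U\in C_0^\infty(\rP)$. Together with Poincar\'e's inequality in $\sB(2)$, this embeds $\cD(\rP)$ in $\cH$; it is the space $H^1_{\mathsf w,0}(\rP)$ of \cite{CDDM}. By density, the identities in \eqref{eq:q} and \eqref{eq:Pars} extend to $\cD(\Omega)$, $\cD(\Omega_\eps)$ and $\cD(\rP)$.

If $u$ coincides in $A$ with an element of one of these spaces and $\Delta u=f$ in $\Gamma\cap A$, then testing with functions $v$ such that $\tilde v=\zeta(t)\psi_j$ yields
\begin{equation}\label{eq:ode}
 \tilde u_j''-\nu_j^2\tilde u_j=e^{2t}\tilde f_j\qquad\text{on }(t_1,t_2).
\end{equation}

A series $\sum_\sfe\eps^\sfe c_\sfe$, with coefficients in a Banach space and exponents in a closed discrete subset of $[0,\infty)$, \emph{converges normally} at $\eps$ if $\sum_\sfe\eps^\sfe\|c_\sfe\|<\infty$. Such series can be multiplied and rearranged freely. Their coefficients are determined, one after the other, by the behavior of the sum as $\eps\to0$.

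\subsection{Families of Dirichlet problems}
Let $f,F\in L^2(\R^n)$ with $F=0$ on $\sBc$. As in \cite{CDDM}, we allow a rapid profile in the right-hand side and consider, for $0<\eps<1$,
\begin{equation}\label{eq:bvp}
 u_\eps\in H^1_0(\Omega_\eps),\qquad \Delta u_\eps=f+\eps^{-2}F(\cdot/\eps)\quad\text{in }\Omega_\eps .
\end{equation}
The limit solutions $u_0\in\cD(\Omega)$ and $U_0\in\cD(\rP)$ are defined by $\Delta u_0=f$ in $\Omega$ and $\Delta U_0=F$ in $\rP$. We shall also use the radial coefficients
\[
 u_{0,j}(r)=\int_{\hat\Gamma}u_0(r\vartheta)\psi_j(\vartheta)\rd\vartheta,\qquad 0<r<1.
\]

\section{Scattering operators and sharp cutoffs}\label{s:scat}

\subsection{The scattering operators}
For $y\in\ell^2$ put $E^\pm y=\sum_{j\in J}\nu_j^{-1/2}y_jh_j^\pm$. Since $\tilde h_j^\pm=e^{\pm\nu_jt}\psi_j$, we have
\begin{equation}\label{eq:E}
 \gq_{\sB}(E^+y)=\gq_{\sBc}(E^-y)=\|y\|^2 ,
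\end{equation}
and the maps $\one_{\sB}E^+$ and $\one_{\sBc}E^-$ are bounded from $\ell^2$ to $\cH$.

Let $\gV_\Omega$ be the orthogonal complement of $C_0^\infty(\Gamma\cap\sB)$ in $\cD(\Omega)$, and $\gV_\rP$ that of $C_0^\infty(\Gamma\cap\sBc)$ in $\cD(\rP)$. On these two spaces we define $T_\Omega$ and $T_\rP$ by the same formula, $v\mapsto(\nu_j^{1/2}\tilde v_j(0))_{j\in J}$. By \eqref{eq:ode} and the finiteness of \eqref{eq:Pars},
\begin{equation}\label{eq:V}
 v=E^+T_\Omega v\ \text{ in }\sB\quad(v\in\gV_\Omega),\qquad
 V=E^-T_\rP V\ \text{ in }\sBc\quad(V\in\gV_\rP).
\end{equation}
Therefore $\|T_\rP V\|^2=\gq_{\sBc}(V)\le\gq(V)=\langle V,V\rangle$, and similarly for $\Omega$. Thus $T_\Omega$ and $T_\rP$ are contractions with values in $\ell^2$. We define the \emph{scattering operators}
\[
 S_\Omega=2T_\Omega T_\Omega^*-\Id,\qquad S_\rP=2T_\rP T_\rP^*-\Id,
\]
and two bounded operators from $\ell^2$ to $\cH$:
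\[
 L_\Omega z=\one_{\sBc}\,2T_\Omega^*z+\one_{\sB}\,E^+S_\Omega z,\qquad
 L_\rP z=\one_{\sB}\,2T_\rP^*z+\one_{\sBc}\,E^-S_\rP z .
\]

\begin{lemma}\label{L:S}
The operators $S_\Omega$ and $S_\rP$ are self-adjoint contractions, and $\gq(L_\Omega z)=\gq(L_\rP z)=\|z\|^2$ for all $z\in\ell^2$.
\end{lemma}

\begin{proof}
Let $T=T_\rP$. The first claim follows from $0\le TT^*\le\Id$. By \eqref{eq:E} and \eqref{eq:V},
\[
 \gq(L_\rP z)=4\|T^*z\|^2-4\|TT^*z\|^2+\|2TT^*z-z\|^2=\|z\|^2 .
\]
The argument for $\Omega$ is identical.
\end{proof}

\subsection{Reflection of modes}
The \emph{amplitudes} of a solution of \eqref{eq:ode} are the sequences
\[
 \alpha^\pm(u;t)=\Big(\tfrac12\big(\nu_j^{1/2}\tilde u_j(t)\pm\nu_j^{-1/2}\tilde u_j'(t)\big)\Big)_{j\in J}.
\]
If $u$ is harmonic, the $j$-th entry of $\alpha^\pm(u;t)$ is a constant multiple of $e^{\pm\nu_jt}$.

\begin{lemma}\label{L:cap}
a) Let $R>1$ and $G\in L^2(\sB(R))$. Let $U\in H^1(\sB(R))$ satisfy $\Delta U=G$ in $\rP\cap\sB(R)$, and $\chi U\in\cD(\rP)$ for all $\chi\in C_0^\infty(\sB(R))$. Let $U_G\in\cD(\rP)$ solve $\Delta U_G=\one_{\sB}G$. Then $\alpha^\pm=\alpha^\pm(U;0+)$ belong to $\ell^2$, and
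\[
 U=U_G+2T_\rP^*\alpha^+\ \text{ in }\sB,\qquad \alpha^-=T_\rP U_G+S_\rP\alpha^+ .
\]

b) Let $0<\rho<1$. Let $w\in H^1(\sBc(\rho))$ be harmonic in $\Omega\cap\sBc(\rho)$, with $\chi w\in\cD(\Omega)$ for all $\chi\in C_0^\infty(\sBc(\rho))$. Then $\alpha^\pm=\alpha^\pm(w;0-)$ belong to $\ell^2$, and
\[
 w=2T_\Omega^*\alpha^-\ \text{ in }\sBc,\qquad \alpha^+=S_\Omega\alpha^- .
\]
\end{lemma}

\begin{proof}
a) Fix a radial $\chi\in C_0^\infty(\sB(R))$ equal to $1$ near $\overline\sB$.

\emph{Step 1.} Put $\zeta_j(t)=\chi(e^t)e^{-\nu_jt}$. Integrating \eqref{eq:ode} by parts, we find
\begin{equation}\label{eq:parts}
 -\tilde U_j'(0+)=\int_0^{\log R}\big(\tilde U_j'\zeta_j'+\nu_j^2\tilde U_j\zeta_j+e^{2t}\tilde G_j\zeta_j\big)\rd t .
\end{equation}
For $j\in J$ we have $\int_0^\infty(|\zeta_j'|^2+(1+\nu_j^2)\zeta_j^2)\rd t\le C\nu_j$. The Cauchy--Schwarz inequality and \eqref{eq:Pars} then give $\sum_{j\in J}\nu_j^{-1}\tilde U_j'(0+)^2<\infty$. The inequality $\nu\,\theta(0)^2\le\int_0^\infty(|\theta'|^2+\nu^2\theta^2)\rd t$, applied to the modes of $\chi U$, gives $\sum_j\nu_j\tilde U_j(0)^2<\infty$. Hence $\alpha^\pm\in\ell^2$.

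\emph{Step 2.} Let $V$ be the orthogonal projection of $\chi U$ on $\gV_\rP$. As $\chi U-V$ is a limit of functions supported in $\sBc$, we have $V=U$ in $\sB$. The traces on the sphere agree, so $T_\rP V=\alpha^++\alpha^-$.

Let $H\in\gV_\rP$. Testing the equation with $\chi H$ and using \eqref{eq:q}, we get $\gq(U,\chi H)=-\int G\chi H$. For $t>0$, the $j$-th mode of $\chi H$ is $\tilde H_j(0)\zeta_j$. We multiply \eqref{eq:parts} by $\tilde H_j(0)$, sum over $j$, and subtract. This leaves
\begin{equation}\label{eq:green}
 \gq_{\sB}(V,H)=-\int_{\sB}GH+\sum_{j\ge1}\tilde U_j'(0+)\tilde H_j(0).
\end{equation}
Adding $\gq_{\sBc}(V,H)=\sum_j\nu_j\tilde U_j(0)\tilde H_j(0)$, we obtain
\[
 \langle V,H\rangle=\langle U_G,H\rangle+2\langle\alpha^+,T_\rP H\rangle_{\ell^2}.
\]
Since $U_G\in\gV_\rP$, it follows that $V=U_G+2T_\rP^*\alpha^+$. Applying $T_\rP$ gives the formula for $\alpha^-$.

b) We take a radial $\chi\in C_0^\infty(\sBc(\rho))$ equal to $1$ near $\bS^{n-1}\cup(\overline\Omega\setminus\sB)$, and repeat the argument with $G=0$ and with $t$ replaced by $-t$. This exchanges $\sB$ with $\sBc$, and $\alpha^+$ with $\alpha^-$.
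\end{proof}

Up to a sign and diagonal weights, $S_\Omega$ and $S_\rP$ are thus the interaction matrices introduced at the end of \cite[Section 6]{CDDM}.

\subsection{The reduced system}
Let $D=\operatorname{diag}(\eps^{\nu_j})_{j\in J}$. On $\ell^2\oplus\ell^2$ we define
\begin{equation}\label{eq:W}
 Z[\eps]=\begin{pmatrix}0&D\\D&0\end{pmatrix},\qquad
 \cS=\begin{pmatrix}S_\Omega&0\\0&S_\rP\end{pmatrix},\qquad
 W[\eps]=Z[\eps]\big(\Id-\cS Z[\eps]\big)^{-1}.
\end{equation}
The inverse exists for $0<\eps<1$ because $\|Z[\eps]\|<1$, and $W[\eps]\to0$ as $\eps\to0$. We denote the blocks of $W[\eps]$ by $W^{11},W^{12},W^{21},W^{22}$.

The data enter through $m^\pm[\eps]=\eps^{-a}\alpha^\pm(u_0;\log\eps)$ and through the solution $U_0[\eps]\in\gV_\rP$ of
\[
 \Delta U_0[\eps]=F+\eps^2\one_{\sB}f(\eps\,\cdot)\quad\text{in }\rP .
\]
Step 1 above uses only the equation in a conical shell, so it also shows that $m^\pm[\eps]\in\ell^2$. We put
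\[
 b[\eps]=T_\rP U_0[\eps]+S_\rP m^+[\eps]-m^-[\eps].
\]

\begin{theorem}\label{T:red}
For $0<\eps<1$, the solution of \eqref{eq:bvp} is given by \eqref{eq:ansatz} with
\begin{equation}\label{eq:gen}
\begin{aligned}
 \sfu[\eps]&=u_0+\eps^aL_\Omega W^{12}b[\eps],\\
 \sfU[\eps]&=U_0[\eps]+L_\rP\big(m^+[\eps]+W^{22}b[\eps]\big)-\one_{\sBc}E^-m^-[\eps].
\end{aligned}
\end{equation}
If $f=0$ in $\sB$, then $\sfu[\eps]=u_0+L_\Omega\xi$ and $\sfU[\eps]=U_0+L_\rP\eta$, where
\begin{equation}\label{eq:xieta}
 \xi=W^{11}T_\Omega u_0+\eps^aW^{12}T_\rP U_0,\qquad
 \eta=\eps^{-a}W^{21}T_\Omega u_0+W^{22}T_\rP U_0 .
\end{equation}
In that case we also have
\begin{equation}\label{eq:transfer}
 \sfU[\eps](\cdot/\eps)=E^-\xi\ \text{ in }\sBc(\eps),\qquad
 \sfu[\eps](\eps\,\cdot)=E^+\eta\ \text{ in }\sB(1/\eps).
\end{equation}
\end{theorem}

\begin{proof}
The function $w=u_\eps-u_0$ is harmonic in $\Omega\cap\sBc(\eps)$. Put
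\[
 y'=\alpha^+(w;0-),\qquad y''=\alpha^-(w;(\log\eps)+),\qquad y=(y',y'').
\]
Then $\alpha^-(w;0-)=Dy''$ and $\alpha^+(w;(\log\eps)+)=Dy'$. The function $U=\eps^au_\eps(\eps\,\cdot)$ satisfies $\tilde U(t)=\tilde u_\eps(t+\log\eps)$, so its amplitudes at $0+$ are $Dy'+\eps^am^+$ and $y''+\eps^am^-$. We apply Lemma \ref{L:cap} to $w$ and to $U$, for which $U_G=\eps^aU_0[\eps]$. It gives $y',y''\in\ell^2$ and
\[
 y'=S_\Omega Dy'',\qquad y''=S_\rP Dy'+\eps^ab .
\]
Thus $(Dy'',Dy')=Z[\eps]y=W[\eps](0,\eps^ab)$. By the same lemma, the functions \eqref{eq:gen} satisfy $\sfu[\eps]=u_\eps$ in $\sBc$ and $\sfU[\eps]=u_\eps(\eps\,\cdot)$ in $\sB$. Moreover,
\begin{equation}\label{eq:neck}
 \sfu[\eps]=u_0+E^+y'\ \text{ in }\sB,\qquad \sfU[\eps]=\eps^{-a}E^-y''\ \text{ in }\sBc .
\end{equation}
For $\eps<|x|<1$ we have $w(x)=E^+y'(x)+\eps^{-a}E^-y''(x/\eps)$, mode by mode. This proves \eqref{eq:ansatz}.

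If $f=0$ in $\sB$, then $u_0\in\gV_\Omega$, $m^-=0$, $\eps^am^+=DT_\Omega u_0$ and $U_0[\eps]=U_0$. The vector $\hat y=y+(T_\Omega u_0,0)$ solves $(\Id-\cS Z[\eps])\hat y=(T_\Omega u_0,\eps^aT_\rP U_0)$. Hence $Z[\eps]\hat y=(\xi,\eps^a\eta)$, and the remaining claims follow from \eqref{eq:gen}, \eqref{eq:neck} and the homogeneity of the $h_j^\pm$.
\end{proof}

To prove divergence we shall use the jumps $\sigma_j(U)=\tilde U_j(0-)-\tilde U_j(0+)$. By the trace theorem, these functionals are bounded on $\cH$ uniformly in $j$. Since $u_\eps$ does not jump at $|x|=\eps$, formulas \eqref{eq:ansatz} and \eqref{eq:neck} give
\begin{equation}\label{eq:jump}
 \sigma_j(\sfU[\eps])=u_{0,j}(\eps)+\nu_j^{-1/2}\eps^{\lambda_j^+}y_j',\qquad y'=\eps^aS_\Omega W^{12}b[\eps].
\end{equation}
The last term of the sum is $o(\eps^{\lambda_j^+})$ whenever $b[\eps]$ stays bounded as $\eps\to0$.

\section{Inversion in the full range}\label{s:inv}

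\subsection{Counting the exponents}
Let $\sfM$ be the set of finite sums of the numbers $\nu_j$, $j\in J$, with repetitions and the empty sum allowed. Let $\sfM_0$ and $\sfM_1$ consist of the sums with an even and an odd number of terms, respectively, and put
\[
 \sfF=\sfM_0\cup(\sfM_1+a)\cup(\sfM_1-a).
\]
The exponent set $\sfE^\infty$ of \cite{CDDM} is the monoid generated by the numbers $\lambda_j^+=\nu_j-a$ and $-\lambda_j^-=\nu_j+a$. Since $\nu_i+\nu_j=\lambda_i^+-\lambda_j^-$, we have $\sfF\subset\sfE^\infty$. All these sets have finitely many points in each bounded interval.

\begin{lemma}\label{L:count}
There are constants $c_n,C_n>0$, depending only on $n$, such that $\nu_j\ge c_nj^{1/(n-1)}$ for $j\in J$, and
\begin{align}
 \sum_{m\in\sfM}e^{-sm}&\le\exp(C_ns^{1-n})&&(s>0),\label{eq:euler}\\
 \sum_{\sfe\in\sfF,\ \sfe\ge N}\eps^\sfe&\le\eps^N\exp\!\big(C_nN^{1-1/n}+C_n|\log\eps|^{1-n}\big)&&(0<\eps<1,\ N\ge1).\label{eq:tail}
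\end{align}
\end{lemma}

\begin{proof}
Let $n\ge3$ and let $k$ be the degree of the $j$-th spherical harmonic. The min--max principle gives $\nu_j\ge k+a$, and $j\le C(k+a)^{n-1}$. For $n=2$, either $\hat\Gamma$ omits a point and $\nu_j\ge j/2$, or $\nu_j=\lfloor j/2\rfloor$. This proves the first bound.

Comparison with an integral now gives $\sum_{j\in J}e^{-s\nu_j}\le Cs^{1-n}$. As in the theory of partitions, we use Euler's product:
\[
 \sum_{m\in\sfM}e^{-sm}\le\prod_{j\in J}\frac1{1-e^{-s\nu_j}}
 =\exp\Big(\sum_{k\ge1}\frac1k\sum_{j\in J}e^{-ks\nu_j}\Big)\le\exp\Big(Cs^{1-n}\sum_{k\ge1}k^{-n}\Big).
\]
For $s\le1$, the same bound holds with $\sfF$ in place of $\sfM$ and a larger constant. Finally, take $s=\min(|\log\eps|,N^{-1/n})$ and sum the inequality $\eps^\sfe\le\eps^Ne^{sN}e^{-s\sfe}$ over $\sfe\ge N$.
\end{proof}

\subsection{Expansion of $W[\eps]$}
We have $Z[\eps]=\sum_{j\in J}\eps^{\nu_j}Z_j$, where $Z_j$ exchanges the $j$-th coordinates of the two copies of $\ell^2$ and annihilates all the others. For $m\in\sfM\setminus\{0\}$, define the finite sum
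\begin{equation}\label{eq:Wm}
 W_m=\sum_{k\ge1}\ \sum_{\nu_{j_1}+\dots+\nu_{j_k}=m}Z_{j_1}\cS Z_{j_2}\cdots\cS Z_{j_k},
\end{equation}
and put $W_m=0$ for all other real $m$.

\begin{theorem}\label{T:W}
Let $\cS$ be any contraction on $\ell^2\oplus\ell^2$. Then $\|W_m\|\le1$ for every $m$, and
\[
 Z[\eps]\big(\Id-\cS Z[\eps]\big)^{-1}=\sum_{m\in\sfM}\eps^mW_m ,
\]
with normal convergence for every $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
Put $Y_0=\Id$, and $Y_m=\cS W_m$ for $m\ne0$. Then $W_m=\sum_jZ_jY_{m-\nu_j}$. The operators $Z_j$ have mutually orthogonal ranges, and $\sum_j\|Z_jy\|^2=\|y\|^2$. Fix a vector $y$ and $m\in\sfM\setminus\{0\}$. With $p$ running through $\sfM$, we have
\begin{align*}
 \sum_{p\le m}\|W_py\|^2&=\sum_j\sum_{p\le m}\|Z_jY_{p-\nu_j}y\|^2
 \le\sum_j\sum_{p<m}\|Z_jY_py\|^2\\
 &=\sum_{p<m}\|Y_py\|^2\le\|y\|^2+\sum_{p<m}\|W_py\|^2 .
\end{align*}
The sums over $p$ are finite, and cancellation leaves $\|W_my\|\le\|y\|$.

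By \eqref{eq:euler}, the series $W=\sum\eps^mW_m$ and $Y=\sum\eps^mY_m$ converge normally for $\eps<1$. They satisfy $W=Z[\eps]Y$ and $Y=\Id+\cS W$. Hence $Y=(\Id-\cS Z[\eps])^{-1}$.
\end{proof}

\begin{remark}
The proof is the energy balance for pulses in a passive network of delay lines of lengths $\nu_j$, with $m$ playing the role of time. A termwise estimate of \eqref{eq:Wm} would lose a fixed fraction of the radius: already for $\nu_j=j$, the sum has $2^{m-1}$ terms.
\end{remark}

\section{Expansion of solutions of the Dirichlet problem}\label{s:exp}

\subsection{Global expansion}
We can now prove the main result.

\begin{theorem}\label{T:main}
Assume that $\nu_1>0$ and that $f=0$ in $\sB$. Put $M=\|\nabla u_0\|_{L^2}+\|\nabla U_0\|_{L^2}$. For every $\eps\in(0,1)$, the solution of \eqref{eq:bvp} is given by \eqref{eq:ansatz}, where the series
\[
 \sfu[\eps]=\sum_{\sfe\in\sfF}\eps^\sfe\sfu_\sfe,\qquad \sfU[\eps]=\sum_{\sfe\in\sfF}\eps^\sfe\sfU_\sfe
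\]
converge normally in $\cH$. Their coefficients are independent of $\eps$ and satisfy
\begin{equation}\label{eq:coef}
 \|\nabla\sfu_\sfe\|_{L^2}\le\sqrt2\,M,\qquad\|\nabla\sfU_\sfe\|_{L^2}\le\sqrt2\,M .
\end{equation}
If $N\ge1$ and $u_{\eps,N}$ is obtained by keeping only the exponents $\sfe<N$, then
\begin{equation}\label{eq:rem}
 \|\nabla(u_\eps-u_{\eps,N})\|_{L^2}\le M\,\eps^N\exp\!\big(C_nN^{1-1/n}+C_n|\log\eps|^{1-n}\big),
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

\begin{proof}
We insert Theorem \ref{T:W} into \eqref{eq:xieta}. The coefficients of $\eps^\sfe$ in $\xi$ and $\eta$ are
\begin{equation}\label{eq:xie}
 \xi_\sfe=W^{11}_\sfe T_\Omega u_0+W^{12}_{\sfe-a}T_\rP U_0,\qquad
 \eta_\sfe=W^{21}_{\sfe+a}T_\Omega u_0+W^{22}_\sfe T_\rP U_0 ,
\end{equation}
and both have norm at most $M$. Since $\cS$ is block diagonal, \eqref{eq:Wm} shows that the diagonal blocks of $W_m$ vanish unless $m\in\sfM_0$, and the other two unless $m\in\sfM_1$. So only exponents in $\sfF$ occur.

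For $\sfe>0$ we have $\sfu_\sfe=L_\Omega\xi_\sfe$ and $\sfU_\sfe=L_\rP\eta_\sfe$, while $\sfu_0=u_0$ and $\sfU_0=U_0+L_\rP W_a^{21}T_\Omega u_0$. All coefficients are therefore bounded in $\cH$ by a fixed multiple of $M$, and Lemma \ref{L:count} gives normal convergence. By Lemma \ref{L:S}, $\gq(\sfu_\sfe)$ and $\gq(\sfU_\sfe)$ are at most $M^2$, so \eqref{eq:coef} follows from \eqref{eq:q}. The substitution $X=x/\eps$ multiplies the Dirichlet norm by $\eps^a\le1$. Hence \eqref{eq:rem} follows from \eqref{eq:coef} and \eqref{eq:tail}.
\end{proof}

\subsection{Inner and outer expansions}
The expansions without cutoffs converge wherever the corresponding variable describes the domain.

\begin{corollary}
Under the assumptions of Theorem \ref{T:main}, there are functions $u^{\rm out}_\sfe$ and $U^{\rm in}_\sfe$, independent of $\eps$, such that
\begin{align*}
 u_\eps&=\sum_{\sfe\in\sfF}\eps^\sfe u_\sfe^{\rm out}&&\text{normally in }H^1(\sBc(\rho))\text{ whenever }\eps<\rho\le1,\\
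 u_\eps(\eps\,\cdot)&=\sum_{\sfe\in\sfF}\eps^\sfe U_\sfe^{\rm in}&&\text{normally in }H^1(\sB(R))\text{ whenever }1\le R<1/\eps .
\end{align*}
\end{corollary}

\begin{proof}
In view of \eqref{eq:transfer}, we set $u_\sfe^{\rm out}=\sfu_\sfe+\one_{\sB}E^-\xi_\sfe$ and $U_\sfe^{\rm in}=\sfU_\sfe+\one_{\sBc}E^+\eta_\sfe$. These functions do not jump across the sphere, because $2TT^*=S+\Id$ for both $\Omega$ and $\rP$. By \eqref{eq:Wm} and \eqref{eq:xie}, the $j$-th entries of $\xi_\sfe$ and $\eta_\sfe$ vanish unless $\nu_j\le\sfe+a$. Thus the norms in question are at most $C_\rho M\rho^{-\sfe}$ and $C_RMR^\sfe$, and Lemma \ref{L:count} applies.
\end{proof}

\subsection{Smooth cutoffs}
We return for a moment to the original radii, and assume (R2). In \cite{CDDM}, a smooth function $\varphi$ equals $1$ on $\sB(r_0/2)$ and $0$ on $\sBc(r_0)$, and a smooth function $\Phi$ equals $0$ on $\sB(R_0)$ and $1$ on $\sBc(2R_0)$. For $\eps\le\eps_0/4$, the operator
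\[
 \cM[\eps](u,U)=\big(\Delta u+[\Delta,\varphi]\,U(\cdot/\eps),\ \Delta U+[\Delta,\Phi]\,u(\eps\,\cdot)\big)
\]
maps $\mathfrak E$ to $\mathfrak F$. Here $\mathfrak F$ consists of the pairs $(f,F)\in L^2(\Omega)\times L^2(\rP)$ with $f=0$ on $\sB(r_0/2)$ and $F=0$ on $\sBc(2R_0)$. The space $\mathfrak E$ consists of the pairs in $\cD(\Omega)\times\cD(\rP)$ whose Laplacians form an element of $\mathfrak F$, and carries the graph norm. By \cite[Theorems 4.11 and 5.2]{CDDM}, $\cM[\eps]$ is a normally convergent series for $\eps<\eps_0/4$, and it has a normally convergent inverse $\sum_\sfe\eps^\sfe\mathfrak N_\sfe$ for small $\eps$.

\begin{corollary}\label{C:CDDM}
The operator $\cM[\eps]$ is invertible for all $\eps<\eps_0/4$, and $\sum_\sfe\eps^\sfe\mathfrak N_\sfe$ converges normally to its inverse throughout this range.
\end{corollary}

\begin{proof}
We normalize the radii $r_0/2$ and $2R_0$ to $1$, so that $\eps_0/4$ becomes $1$. Given $(f,F)\in\mathfrak F$, put
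\[
 u=\sfu[\eps]-\one_{\sBc}\,\varphi E^-\xi,\qquad U=\sfU[\eps]-\one_{\sB}\,\Phi E^+\eta .
\]
By \eqref{eq:transfer}, $u$ equals $\sfu[\eps]$ in $\sB$ and $u_\eps-\varphi E^-\xi$ in $\sBc(\eps)$. Likewise, $U$ equals $\sfU[\eps]$ in $\sBc$ and $u_\eps(\eps\,\cdot)-\Phi E^+\eta$ in $\sB(1/\eps)$. These regions overlap, so $(u,U)\in\mathfrak E$, with
\[
 \Delta u=f-[\Delta,\varphi]E^-\xi,\qquad \Delta U=F-[\Delta,\Phi]E^+\eta .
\]
By \eqref{eq:transfer} again, this says that $\cM[\eps](u,U)=(f,F)$.

The quadruple $(u,U,\Delta u,\Delta U)$ is a series over $\sfF$ whose coefficients are bounded in $\cH^2\times(L^2)^2$ by $C\|(f,F)\|$. Its sum always lies in the closed subspace corresponding to $\mathfrak E$, hence so do its coefficients. We have thus built a right inverse $\mathfrak N[\eps]$ that converges normally for $\eps<1$. For small $\eps$ it is the inverse, so its coefficients are the $\mathfrak N_\sfe$. The identity $\mathfrak N[\eps]\cM[\eps]=\Id$ then holds coefficientwise, and therefore for all $\eps<1$.
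\end{proof}

\subsection{Optimality}
We resume the normalization $r_0=R_0=1$. The hypothesis on $\Omega$ in the next theorem holds for every connected $\Omega$ other than $\Gamma\cap\sB$.

\begin{theorem}\label{T:opt}
Assume that $\nu_1>0$ and that $\Omega$ meets $\bS^{n-1}$. Let $F=0$. There is a bounded function $f$, vanishing in $\sB$, such that for every pattern $\rP$ the series $\sum_\sfe\eps^\sfe\|\sfU_\sfe\|_\cH$ diverges for all $\eps>1$.
\end{theorem}

\begin{proof}
Let $x_0\in\Omega\cap\bS^{n-1}$. Since $\Omega$ is open, $x_0\in\Gamma$. Choose disjoint balls in $\Omega\cap\sBc$ with centers $s_ix_0$, where $s_i\downarrow1$, and let $-f$ be the characteristic function of their union. In $\sB$ we have $u_0=\sum_jc_jh_j^+$, and \eqref{eq:jump} shows that $\sigma_j(\sfU_{\lambda_j^+})=c_j$.

Suppose that the series converges at some $\eps>1$. Then $|c_j|\le C\eps^{-\lambda_j^+}$, so $\sum_jc_jh_j^+$ is harmonic in $\Gamma\cap\sB(\eps)$. Consequently the function $s\mapsto u_0(sx_0)$, $s<1$, continues analytically across $s=1$.

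Near $x_0$, however, $u_0$ differs from the Newtonian potential $v$ of the balls by a harmonic function. By Newton's theorem,
\[
 \frac{\mathrm d}{\mathrm ds}\,v(sx_0)=\sum_i\kappa_i(s_i-s)^{1-n}\qquad(s<1),
\]
with summable $\kappa_i>0$. At any point $s<1$, each term has positive Taylor coefficients. The Taylor series of the sum therefore has radius at most $\inf_i(s_i-s)=1-s$. This contradicts the analytic continuation.
\end{proof}

\begin{example}\label{Ex:half}
The geometry alone can also limit the radius. Let $\Gamma$ be a half-space, $\Omega=\Gamma\cap\sB$, $\rP=\Gamma\cap\sBc$, $f=1$ in $\sB$, and $F=0$. The component of $u_\eps$ along $\psi_1$ is a fixed nonzero multiple of $r^2+A(\eps)r+B(\eps)r^{1-n}$. The boundary conditions give
\[
 B(\eps)=\frac{\eps^n(1-\eps)}{1-\eps^n},
\]
whose Taylor series has radius exactly $1$. If we impose a Neumann condition on $\Gamma\cap\bS^{n-1}$ instead, we find
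\[
 B(\eps)=\frac{\eps^n(2-\eps)}{1+(n-1)\eps^n}.
\]
The radius is then $(n-1)^{-1/n}$, which is less than $1$ for $n\ge3$.
\end{example}

\section{Analytic right-hand sides}\label{s:an}

\subsection{Expansion of the data}
We now make the following assumption on $f\in L^2(\R^n)$.

\begin{assumption}\label{A:f}
In $\sB$ we have $f(r\vartheta)=\sum_{k\ge2}r^{k-2}g_k(\vartheta)$, where $g_k\in L^2(\bS^{n-1})$ and $\sum_k\rho^k\|g_k\|<\infty$ for every $\rho<1$.
\end{assumption}

This holds if the Taylor series of $f$, ordered by degree, converges to $f$ locally uniformly in $\sB$. In the original variables, every $f$ that is real analytic near the vertex qualifies after $r_0$ has been decreased, and an entire function qualifies with any $r_0$.

Put $g_{kj}=\int_{\hat\Gamma}g_k\psi_j$. Let $\cR$ be the set of indices $j$ for which there is an integer $k_j\ge2$ with $|k_j-\lambda_j^+|<\frac12$. As in \cite{CDDM17}, we group nearby powers and introduce the \emph{packets}
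\[
 \cE_j(\eps)=\frac{\eps^{k_j}-\eps^{\lambda_j^+}}{k_j-\lambda_j^+}\qquad(j\in\cR),
\]
with $\cE_j(\eps)=\eps^{k_j}\log\eps$ if $\lambda_j^+=k_j$. The mean value theorem gives
\begin{equation}\label{eq:pack}
 |\cE_j(\eps)|\le\eps^{k_j-1/2}|\log\eps|\le\eps^{k_j-1}\qquad(0<\eps<1).
\end{equation}
By Lemma \ref{L:count}, each integer $k$ equals $k_j$ for $O(k^{n-1})$ indices $j$. Hence
\begin{equation}\label{eq:gsum}
 \sum_{j\in\cR}|g_{k_jj}|\,\eps^{k_j-1}<\infty\qquad(0<\eps<1).
\end{equation}

\begin{lemma}\label{L:data}
Under Assumption \ref{A:f}, the triple $d[\eps]=(U_0[\eps],m^+[\eps],m^-[\eps])$ has an expansion
\[
 d[\eps]=\sum_{k\in\N}\eps^kd_k+\sum_{j\ge1}\eps^{\lambda_j^+}d_j'+\sum_{j\in\cR}\cE_j(\eps)\,d_j''
\]
in $\gV_\rP\times\ell^2\times\ell^2$. The first two series converge normally for $\eps<1$, and $\|d_j''\|\le|g_{k_jj}|$.
\end{lemma}

\begin{proof}
The function $U_0[\eps]-U_0$ is a power series whose $k$-th coefficient has norm at most $C\|g_k\|$. Next, equation \eqref{eq:ode} for $u_0$ reads
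\[
 (r\partial_r-\lambda_j^+)(r\partial_r-\lambda_j^-)u_{0,j}=\sum_kg_{kj}r^k ,
\]
and $(r\partial_r-\lambda_j^+)\cE_j(r)=r^{k_j}$. The solutions of the homogeneous equation with finite energy near $0$ are the multiples of $r^{\lambda_j^+}$. Therefore
\begin{equation}\label{eq:u0j}
 u_{0,j}(r)=c_jr^{\lambda_j^+}+\sum_{k:\ |k-\lambda_j^+|\ge\frac12}\frac{g_{kj}\,r^k}{(k-\lambda_j^+)(k-\lambda_j^-)}+\frac{g_{k_jj}}{k_j-\lambda_j^-}\,\cE_j(r),
\end{equation}
where the last term is absent if $j\notin\cR$. At a fixed radius $r=\rho<1$, the left-hand side and the last two terms are bounded uniformly in $j$. It follows that
\begin{equation}\label{eq:cj}
 |c_j|\le C_\rho\,\rho^{-\lambda_j^+}\qquad\text{for every }\rho<1 .
\end{equation}
The definition of the amplitudes gives
\[
 m_j^-[\eps]=-\frac1{2\nu_j^{1/2}}\sum_k\frac{g_{kj}\,\eps^k}{k-\lambda_j^-},\qquad
 m_j^+[\eps]=\nu_j^{1/2}u_{0,j}(\eps)-m_j^-[\eps].
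\]
Since $k-\lambda_j^-\ge2+\nu_j$, Bessel's inequality bounds the $\ell^2$ norm of the vector multiplying $\eps^k$ by $C\|g_k\|$. The vector multiplying $\cE_j(\eps)$ has norm at most $|g_{k_jj}|$. Finally, $\sum_j\nu_j^{1/2}|c_j|\eps^{\lambda_j^+}$ is finite by Lemma \ref{L:count} and \eqref{eq:cj} with $\eps<\rho<1$.
\end{proof}

\subsection{Convergence by packets}

\begin{theorem}\label{T:an}
Assume that $\nu_1>0$ and that $f$ satisfies Assumption \ref{A:f}. For every $\eps\in(0,1)$, the solution of \eqref{eq:bvp} is given by \eqref{eq:ansatz}, with
\begin{equation}\label{eq:an}
 \big(\sfu[\eps],\sfU[\eps]\big)=\sum_{\sfe\in\sfE^\infty+\N}\eps^\sfe A_\sfe+\sum_{j\in\cR}\sum_{\sfe\in\sfF}\cE_j(\eps)\,\eps^\sfe A_{j,\sfe}.
\end{equation}
The coefficients belong to $\cH\times\cH$ and are independent of $\eps$. Both series converge normally for all $\eps<1$, and $\|A_{j,\sfe}\|\le C|g_{k_jj}|$.
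\end{theorem}

\begin{proof}
By \eqref{eq:gen}, the pair $(\sfu[\eps]-u_0,\sfU[\eps])$ is obtained by applying an operator to $d[\eps]$. This operator depends on $\eps$ only through $\eps^aW^{12}$ and $W^{22}$, and does so affinely. By Theorem \ref{T:W}, it is a series over $\sfF$ with uniformly bounded coefficients. We multiply this series by the expansion of Lemma \ref{L:data}, and use \eqref{eq:pack}, \eqref{eq:gsum} and Lemma \ref{L:count}.
\end{proof}

\begin{remark}\label{R:holes}
Let $\Gamma=\R^n$, and assume in addition that $f$ is real analytic at $0$. Then $g_{k_jj}=0$, because a spherical harmonic of degree $k$ is orthogonal to the polynomials of degree $k-2$. For $n\ge3$, \eqref{eq:an} is therefore an ordinary power series. In the original variables, its radius is at least $r_0/R_0$ for every compact hole $\R^n\setminus\rP\subset\overline{\sB(R_0)}$ and every bounded open set $\Omega\supset\sB(r_0)$.
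\end{remark}

\subsection{The series without packets}
Let $\cR'=\{j\in\cR:\lambda_j^+\ne k_j\}$. In \eqref{eq:an} we split each packet with $j\in\cR'$ into its two powers and collect like terms. Finitely many terms contribute to each exponent, so we obtain a formal series
\begin{equation}\label{eq:open}
 \sum_{\sfe\in\sfE^\infty+\N}\eps^\sfe\big(B_\sfe+B_\sfe'\log\eps\big).
\end{equation}
Define
\[
 \beta=\limsup_{j\in\cR',\ j\to\infty}\ \frac1{\lambda_j^+}\,\log^+\frac{|g_{k_jj}|}{|k_j-\lambda_j^+|}\ \in[0,\infty],
\]
with $\beta=0$ if $\cR'$ is finite. This number involves neither $\rP$ nor the shape of $\Omega$ outside $\sB$.

\begin{theorem}\label{T:beta}
Under the assumptions of Theorem \ref{T:an}, the series \eqref{eq:open} is the asymptotic expansion of $(\sfu[\eps],\sfU[\eps])$ as $\eps\to0$. It converges normally to this pair for $0<\eps<e^{-\beta}$. Its terms are unbounded in $\cH\times\cH$ for $e^{-\beta}<\eps<1$.
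\end{theorem}

\begin{proof}
Give the terms $\eps^\sfe$ and $\cE_j(\eps)\eps^\sfe$ of \eqref{eq:an} the orders $\sfe$ and $k_j-1+\sfe$. Only finitely many terms have order less than $N$. The others sum to $O(\eps^N)$, by \eqref{eq:pack}, \eqref{eq:gsum} and normal convergence at $\eps=\frac12$. This proves the first claim.

If $\eps<e^{-\beta}$, the definition of $\beta$ and Lemma \ref{L:count} give
\[
 \sum_{j\in\cR'}\frac{|g_{k_jj}|}{|k_j-\lambda_j^+|}\big(\eps^{k_j}+\eps^{\lambda_j^+}\big)<\infty .
\]
As $\|A_{j,\sfe}\|\le C|g_{k_jj}|$, normal convergence survives the splitting.

Now let $j\in\cR'$, so that $\lambda_j^+$ is not an integer, and let $\sigma_j$ act on the second component of a pair. By Lemma \ref{L:data}, $b[\eps]$ is bounded as $\eps\to0$. Hence \eqref{eq:jump} gives $\sigma_j(\sfU[\eps])=u_{0,j}(\eps)+o(\eps^{\lambda_j^+})$. Comparing asymptotic expansions with the help of \eqref{eq:u0j}, we find
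\[
 \sigma_j(B'_{\lambda_j^+})=0,\qquad
 \sigma_j(B_{\lambda_j^+})=c_j-\frac{g_{k_jj}}{(k_j-\lambda_j^+)(k_j-\lambda_j^-)} .
\]
For $\eps<1$ we have $c_j\eps^{\lambda_j^+}\to0$ by \eqref{eq:cj}, and $k_j-\lambda_j^-=O(\lambda_j^+)$. Thus $\eps^{\lambda_j^+}\sigma_j(B_{\lambda_j^+})$ is unbounded when $e^{-\beta}<\eps<1$. Since the $\sigma_j$ are uniformly bounded, the last claim follows.
\end{proof}

Both extreme values of $\beta$ occur. For plane sectors this dichotomy is due to \cite{CDDM17}.

\begin{example}
\emph{(i)} Let $\Gamma$ be the product of $\R^{n-2}$ and a sector of opening $\omega$. Each $\lambda_j^+$ has the form $p+q\pi/\omega$ with $p,q\in\N$. Unless $\pi/\omega$ is a Liouville number, the nonzero denominators $|k_j-\lambda_j^+|$ are bounded below by a multiple of a fixed negative power of $\lambda_j^+$. Then $\beta=0$ for every $f$ satisfying Assumption \ref{A:f}.

\emph{(ii)} Let $n=3$ and $\hat\Gamma=\{\vartheta_3>\cos\zeta\}$. In $\sB$, let $f$ be the entire function $\sum_mr^mP_m(\vartheta_3)/m!$, where $P_m$ is the Legendre polynomial. Then $\beta=\infty$ for a residual set of apertures $\zeta\in(0,\pi)$.

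To see this, choose the basis $(\psi_j)$ to contain the axisymmetric eigenfunctions. Let $s=\cos\zeta_*\ne0$ be a zero of $P_k$, $k\ge2$. For $\zeta=\zeta_*$, the function $P_k(\vartheta_3)$ is an eigenfunction with $\lambda^+=k$, and Legendre's equation gives
\[
 (4k-2)\int_s^1P_kP_{k-2}=(1-s^2)P_k'(s)P_{k-2}(s).
\]
This is nonzero, since $(k-1)P_{k-2}(s)=(2k-1)sP_{k-1}(s)\ne0$. The axisymmetric eigenvalues are those of a Sturm--Liouville problem: they are simple, decrease strictly with $\zeta$, and vary continuously together with their eigenfunctions. So, on a punctured neighborhood of $\zeta_*$, there is $j\in\cR'$ with $k_j=k$ and $|g_{kj}|>e^{k^2}|k-\lambda_j^+|$. For each $K$, the zeros of the $P_k$ with $k\ge K$ are dense in $(-1,1)$, so the union of the corresponding neighborhoods is open and dense. On the intersection over $K$ we have $\beta=\infty$.
\end{example}

\section{Holes in the plane}\label{s:log}
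It remains to treat $n=2$ and $\hat\Gamma=\bS^1$. Here $a=\nu_1=0$, the function $\psi_1$ is constant, $J=\{2,3,\dots\}$ and $\sfM=\N$. If the compact set $\R^2\setminus\rP$ has capacity zero, then $H^1_0(\Omega_\eps)=H^1_0(\Omega)$ and the domain is not perturbed. We assume that it has positive capacity. Poincar\'e's inequality then embeds $\cD(\rP)$ in $H^1_{\rm loc}(\R^2)$. The spaces $\gV_\Omega$, $\gV_\rP$ and the contractions $T_\Omega$, $T_\rP$ are defined as before, and \eqref{eq:V} holds up to additive constants.

Asymptotic expansions with coefficients rational in $\log\eps$ are classical in this situation \cite{MNP}, and convergence for small $\eps$ is known for smooth holes \cite{La}.

\begin{theorem}\label{T:log}
Let $f$ satisfy Assumption \ref{A:f} and be real analytic at $0$. There are a number $\ell_0\ge0$, depending only on $\Omega$ and $\rP$, and polynomials $Q_k$ with values in $\cH\times\cH\times\R$, such that the following holds with $\delta(\eps)=(\ell_0+|\log\eps|)^{-1}$. For every $\eps\in(0,1)$,
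\[
 u_\eps(x)=\one_{|x|>\eps}\,\sfu(x)+\one_{|x|<1}\,\sfU\Big(\frac x\eps\Big)+\one_{\eps<|x|<1}\,\gamma\,\psi_1\log|x| ,
\]
where
\[
 (\sfu,\sfU,\gamma)=\sum_{k\in\N}\eps^kQ_k\big(\delta(\eps)\big),\qquad
 \sum_{k\in\N}\eps^k\sup_{0\le\delta\le\delta(\eps)}\|Q_k(\delta)\|<\infty .
\]
\end{theorem}

\begin{proof}
Let $\phi_\Omega\in\gV_\Omega$ and $\phi_\rP\in\gV_\rP$ represent the functional $v\mapsto\tilde v_1(0)$ on the two spaces. Put $\phi=(\phi_\Omega,-\phi_\rP)$, $\ell_0=\|\phi\|^2$ and $T=T_\Omega\oplus T_\rP$.

Define $w$, $U$ and $y$ as in the proof of Theorem \ref{T:red}. Let $v\in\gV_\Omega$ and $V\in\gV_\rP$ be the projections associated with $w$ and $U$ in the proof of Lemma \ref{L:cap}. On $(\log\eps,0)$ the mode $\tilde w_1$ is affine; let $\gamma$ be its slope. The representation of $u_\eps$ then holds with
\begin{equation}\label{eq:logrep}
 \sfu=u_0+\one_{\sBc}\,v+\one_{\sB}\big(\tilde v_1(0)\psi_1+E^+y'\big),\qquad
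 \sfU=\one_{\sB}V+\one_{\sBc}E^-y'' .
\end{equation}

The proof of Lemma \ref{L:cap} is unchanged up to \eqref{eq:green}. The term $j=1$ of that identity now adds $\tilde U_1'(0+)\phi_\rP$ to $V$, and similarly $-\gamma\phi_\Omega$ to $v$. Here $\tilde U_1'(0+)=\gamma+\eps u_{0,1}'(\eps)$. Setting
\[
 \mathbf v_0=\big(0,\ U_0[\eps]+2T_\rP^*m^++\eps u_{0,1}'(\eps)\phi_\rP\big),
\]
we obtain
\begin{equation}\label{eq:vV}
 (v,V)=\mathbf v_0+2T^*Z[\eps]y-\gamma\phi .
\end{equation}
The traces of $v$ and $V$ satisfy
\[
 T(v,V)=y+Z[\eps]y+(0,m^++m^-),\qquad \langle(v,V),\phi\rangle=\gamma|\log\eps|-u_{0,1}(\eps).
\]
We insert \eqref{eq:vV} into these two relations. With $\delta=\delta(\eps)$, they become
\begin{align}
 \gamma&=\delta\,\big(u_{0,1}(\eps)+\langle\mathbf v_0+2T^*Z[\eps]y,\phi\rangle\big),\label{eq:gamma}\\
 y-\cS_\delta Z[\eps]y&=T\mathbf v_0-(0,m^++m^-)-\delta\,\big(u_{0,1}(\eps)+\langle\mathbf v_0,\phi\rangle\big)T\phi ,\label{eq:ylog}
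\end{align}
where $\cS_\delta=2T\big(\Id-\delta\langle\cdot,\phi\rangle\phi\big)T^*-\Id$.

Now regard $\delta\in[0,\delta(\eps)]$ as an independent parameter. Since $\delta\ell_0\le1$, the operator $\Id-\delta\langle\cdot,\phi\rangle\phi$ lies between $0$ and $\Id$. Hence $\cS_\delta$ is a contraction. By \eqref{eq:Wm} and Theorem \ref{T:W}, the operator $Z[\eps](\Id-\cS_\delta Z[\eps])^{-1}$ is a power series in $\eps$ whose coefficients are polynomials in $\delta$, of norm at most $1$ on this interval.

The proof of Lemma \ref{L:data} applies without change, and the packets are absent by Remark \ref{R:holes}. Thus $u_{0,1}(\eps)$, $m^\pm$ and $\mathbf v_0$ are power series that converge for $\eps<1$. We solve \eqref{eq:ylog} for $y$ and substitute successively into \eqref{eq:gamma}, \eqref{eq:vV} and \eqref{eq:logrep}. Each step adds or multiplies power series in $\eps$ that have polynomial coefficients in $\delta$ and satisfy the stated summability condition. This proves the theorem.
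\end{proof}

\end{document}
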